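\documentclass{amsbook}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Chat}{\hat{\mathbb{C}}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\frontmatter

\title{Decomposition of Loewner Chains without Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30C35, 30C80; Secondary 30D05, 30F10.}
\keywords{Loewner chains, subordination, transition families,
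grand orbits, direct limits, universal covering maps, kernel convergence}

\begin{abstract}
We prove that every Loewner chain $\{f_t\}$ of analytic functions in
the unit disc, continuous or not, has a canonical factorization
$f_t=F\circ g_t$. Both factors are explicit limits. The function $F$
is analytic in the disc of radius $\sup_t f_t'(0)$, hence entire when
this radius is infinite, and $g_t$ identifies only those points which
the transition maps identify. This removes the continuity hypothesis
from the decomposition theorem of Pommerenke and Yanagihara. We then
show that a transition family comes from a Loewner chain if and only
if two of its grand orbits are discrete, and we determine the functions
$t\mapsto f_t'(0)$ for which this is automatic. The factorization and
the criterion extend, without any normalization, to direct systems of
arbitrary Riemann surfaces. Finally, we remove the hypothesis of finite
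connectivity from Yanagihara's theorem on joining two domains by a
continuous increasing family, and characterize the maximal domains.
\end{abstract}

\maketitle
\tableofcontents

\mainmatter

\chapter{Introduction and Main Results}

Throughout, $\Chat$ is the Riemann sphere, $\D(c,r)$ is the open disc
with center $c$ and radius $r$, $\D=\D(0,1)$, and $\D(0,\infty)$
means $\C$. As in \cite{Y}, the class $\mathcal H_0(\D)$ consists of
the analytic functions on $\D$ with $f(0)=0$ and $f'(0)>0$, and
$\mathfrak B$ consists of those members which map $\D$ into itself.
Unless another range is indicated, the parameter runs over a nonempty
set $I\subset[-\infty,\infty)$ with $\beta:=\sup I\notin I$. Thus
right-open intervals and sequences are both allowed. Riemann surfaces
are connected.

\section{Background and Motivation}

\begin{definition}
A family $\{f_t\}_{t\in I}\subset\mathcal H_0(\D)$ is a \emph{Loewner
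chain} if for all $s\le t$ there is $\omega_{s,t}\in\mathfrak B$ with
$f_s=f_t\circ\omega_{s,t}$. These maps are unique and satisfy
\begin{equation}\label{eq:cocycle}
 \omega_{t,t}=\id,\qquad
 \omega_{t,u}\circ\omega_{s,t}=\omega_{s,u}\quad(s\le t\le u).
\end{equation}
Any family in $\mathfrak B$ satisfying \eqref{eq:cocycle} is a
\emph{transition family}. It determines, up to a constant factor, a
positive nondecreasing function $a$ with $\omega_{s,t}'(0)=a(s)/a(t)$.
For a Loewner chain we take $a(t)=f_t'(0)$. We put
$a(\beta)=\lim_{t\nearrow\beta}a(t)\in(0,\infty]$.
\end{definition}

Neither univalence of $f_t$ nor continuity in $t$ is part of this
definition, which goes back to Pommerenke \cite{P}. For normalized
chains on an interval, that is, for $a(t)=e^t$, he showed that $f_t$
factors through a chain of univalent functions \cite[Satz~5]{P}.
Yanagihara \cite[Theorem~1.2]{Y} extended this to general $a$. His
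decomposition theorem gives $f_t=F\circ g_t$, where $F$ is analytic in
$\D(0,a(\beta))$ and the images of the Loewner chain $\{g_t\}$ exhaust
this disc, in each of the following two cases:
\begin{itemize}
\item[(A)] $a(\beta)<\infty$;
\item[(B)] $a(\beta)=\infty$, and the chain is continuous on the
interval $I$.
\end{itemize}
In case (B), continuity forces the transition maps to be univalent, and
the theorems of Koebe supply the necessary compactness. If the chain has
jumps, the transition maps may have infinite valence and no growth
theorem is available. Indeed, there are then transition families for
which the rescaled maps $a(\tau)\omega_{t,\tau}$ diverge.

\section{Main Results for General Chains}

Our main result is that the decomposition requires no hypothesis.

\begin{theorem}[Decomposition Theorem]\label{thm:main}
Let $\{f_t\}_{t\in I}$ be any Loewner chain, and let
$\{\omega_{s,t}\}$ be its transition family.
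\begin{itemize}
\item[{\rm(i)}] The limits
\[
 g_t(z)=\lim_{\tau\nearrow\beta}a(\tau)\,\omega_{t,\tau}(z),
 \qquad
 F(w)=\lim_{\tau\nearrow\beta}f_\tau\Bigl(\frac{w}{a(\tau)}\Bigr)
\]
exist locally uniformly on $\D$ and on $\D(0,a(\beta))$, respectively.
We have $F(0)=0$, $F'(0)=1$, and $f_t=F\circ g_t$ for all $t\in I$.
\item[{\rm(ii)}] The family $\{g_t\}$ is the unique Loewner chain with
transition family $\{\omega_{s,t}\}$ such that $g_t'(0)=a(t)$,
$\bigcup_t g_t(\D)=\D(0,a(\beta))$, and
\[
 g_t(z)=g_t(w)\iff
 \omega_{t,\tau}(z)=\omega_{t,\tau}(w)\ \text{ for some }\tau\ge t .
\]
\item[{\rm(iii)}] The Loewner chains with transition family
$\{\omega_{s,t}\}$ are exactly the families $\{H\circ g_t\}$, where $H$
is analytic in $\D(0,a(\beta))$, $H(0)=0$ and $H'(0)>0$. The function
$H$ is determined by the chain.
\end{itemize}
\end{theorem}

By (ii), $g_t$ is univalent precisely when all the $\omega_{t,\tau}$
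are. This condition is necessary for any factorization through a
univalent chain, and it holds in case (B). For sequences, (i) says that
if each $f_n$ is subordinate to $f_{n+1}$ and $f_n'(0)\to\infty$, then
$f_n(w/f_n'(0))$ converges to an entire function. If
$\omega_{n,n+1}$ does not depend on $n$, then $g_n$ is a multiple of
its Koenigs function.

A continuous transition family always comes from a Loewner chain
\cite[\S2.4]{Y}. To decide which of the others do, we use the
following notion.

\begin{definition}
A \emph{direct system} consists of Riemann surfaces $X_t$, $t\in I$,
regarded as disjoint, and nonconstant analytic maps
$\omega_{s,t}:X_s\to X_t$, $s\le t$, satisfying \eqref{eq:cocycle}.
For $z\in X_s$ and $w\in X_t$ we write $z\sim w$ if
$\omega_{s,\tau}(z)=\omega_{t,\tau}(w)$ for some $\tau\ge\max\{s,t\}$.
The equivalence classes are the \emph{grand orbits}. A grand orbit $O$
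is \emph{discrete} if, for every $t$, the set $O\cap X_t$ has no
accumulation point in $X_t$.
\end{definition}

A transition family is a direct system in which each $X_t$ is a copy
of $\D$.

\begin{theorem}\label{thm:criterion}
For a transition family the following are equivalent.
\begin{itemize}
\item[{\rm(a)}] It is the transition family of a Loewner chain.
\item[{\rm(b)}] Every grand orbit is discrete.
\item[{\rm(c)}] At least two grand orbits are discrete.
\item[{\rm(d)}] For each $t$, $a(\tau)\omega_{t,\tau}$ converges
locally uniformly on $\D$ as $\tau\nearrow\beta$.
\item[{\rm(e)}] For each $t$, the family
$\{a(\tau)\omega_{t,\tau}\}_{\tau\ge t}$ is locally bounded on $\D$.
\end{itemize}
\end{theorem}

As in Picard's theorem, one exceptional orbit can occur; see
Example~\ref{ex:one}.

We next ask for which functions $a$ these conditions are automatic. Put
\[
 b_\lambda(z)=z\,\frac{z+\lambda}{1+\lambda z},\qquad 0<\lambda\le1 .
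\]
For a partition $P:\ s=s_0\le\dots\le s_n=t$ by points of $I$, and for
$0\le r<1$, let
\begin{equation}\label{eq:B}
 B_P=b_{a(s_{n-1})/a(s_n)}\circ\dots\circ b_{a(s_0)/a(s_1)},\qquad
 B_{s,t}(r)=\inf_P B_P(r).
\end{equation}

\begin{theorem}\label{thm:jumps}
Let $a$ be a positive nondecreasing function on $I$.
\begin{itemize}
\item[{\rm(i)}] Every transition family with
$\omega_{s,t}'(0)=a(s)/a(t)$ comes from a Loewner chain if and only if
\begin{equation}\label{eq:cond}
 \sup_{\tau\ge t}a(\tau)B_{t,\tau}(r)<\infty
 \quad\text{for all } t\in I \text{ and } 0<r<1 .
\end{equation}
\item[{\rm(ii)}] If $I$ is an interval and $a(\beta)=\infty$, then
\eqref{eq:cond} holds whenever
\[
 \limsup_{t\nearrow\beta}\frac{\log a(t+)}{\log a(t-)}<2 .
\]
It can fail when this upper limit equals $2$.
\end{itemize}
\end{theorem}

For jumps with bounded ratios $a(t+)/a(t-)$, the classical argument of
Koenigs already gives convergence. The threshold $2$ and a similar
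recursion are familiar from non-autonomous basins in $\C^2$; see
Forn{\ae}ss \cite{Fo} and Forn{\ae}ss--Pal \cite{FP}.

\section{Chains on Riemann Surfaces}

The disc and the normalization at the origin can also be dispensed with.

\begin{definition}
A \emph{chain} over a direct system is a family of nonconstant analytic
maps $h_t:X_t\to Y$ into a Riemann surface $Y$ such that
$h_s=h_t\circ\omega_{s,t}$ for $s\le t$. It is \emph{canonical}, with
\emph{range} $Y$, if $\bigcup_t h_t(X_t)=Y$ and if $h_s(z)=h_t(w)$
implies $z\sim w$.
\end{definition}

Thus a canonical chain makes the set of grand orbits a Riemann surface.

\begin{theorem}\label{thm:surfaces}
For a direct system of Riemann surfaces the following are equivalent.
\begin{itemize}
\item[{\rm(a)}] There is a chain over it.
\item[{\rm(b)}] There is a canonical chain $\{g_t\}$ over it.
\item[{\rm(c)}] Every grand orbit is discrete.
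\item[{\rm(d)}] At least three grand orbits are discrete.
\end{itemize}
If no $X_t$ is a sphere, two discrete grand orbits suffice in
{\rm(d)}. When these conditions hold, every chain equals
$\{H\circ g_t\}$ for a unique analytic map $H$ on the range of
$\{g_t\}$. This range is simply connected if every $X_t$ is.
\end{theorem}

The numbers three and two are both best possible.

Direct limits were used by Sullivan \cite{S} for unbranched coverings,
and were brought into Loewner theory, for univalent transition maps, by
Arosio, Bracci, Hamada and Kohr \cite{ABHK}. For non-univalent maps,
Arosio \cite{A} and Abate--Short \cite{AS} construct hyperbolic models;
for a transition family with $a(\beta)=\infty$ these reduce to a point.
The distinction between discrete and indiscrete grand orbits is due to
McMullen and Sullivan \cite{MS}. The result closest to the implication
(d)$\Rightarrow$(c) is Theorem~A of Evdoridou, Fagella, Geyer and
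Pardo-Sim\'on \cite{EFGP}. For an entire function, it propagates
discreteness from one grand orbit to the others in a region where the
function acts as an unbranched covering. Their notion of discreteness
permits accumulation on the boundary of that region, so their examples
of coexisting discrete and indiscrete behavior are consistent with
Theorem~\ref{thm:surfaces}.

\section{Universal Coverings and Continuous Connection}

A family $\{\Omega_t\}$ of domains in $\Chat$, indexed by an interval,
is \emph{continuous in the sense of kernel} if the following holds at
every $t_0$. Each compact subset of $\Omega_{t_0}$ lies in $\Omega_t$
for $t$ near $t_0$, and the chordal distance from each point of
$\partial\Omega_{t_0}$ to $\partial\Omega_t$ tends to $0$ as
$t\to t_0$. A domain $D_0$ is \emph{continuously connected} to $D_1$ if
there is a nondecreasing continuous family $\{\Omega_t\}_{0\le t\le1}$
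with $\Omega_0=D_0$ and $\Omega_1=D_1$.

\begin{theorem}\label{thm:connect}
Let $D_0\subset D_1\subsetneq\Chat$ be domains. Then $D_0$ is
continuously connected to $D_1$ if and only if
\begin{equation}\label{eq:meet}
 \text{every component of $\Chat\setminus D_0$ meets $\Chat\setminus D_1$.}
\end{equation}
\end{theorem}

Yanagihara proved the necessity in general \cite[Theorem~1.7]{Y}, and
the sufficiency when $D_1$ is finitely connected \cite[\S8.4]{Y}. The
new point is the sufficiency for arbitrary $D_1$. It also tells us when
the inner factor of a chain of covering maps is univalent.

\begin{corollary}\label{cor:cover}
\begin{itemize}
\item[{\rm(i)}] Let $f_0,f_1\in\mathcal H_0(\D)$ be universal covering
maps onto $D_0\subset D_1$, and write $f_0=f_1\circ\omega$ with
$\omega\in\mathfrak B$. Then $f_0$ and $f_1$ are joined by a continuous
Loewner chain of universal covering maps if and only if $\omega$ is
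univalent, and this holds if and only if \eqref{eq:meet} does.
\item[{\rm(ii)}] Let $\{f_t\}_{t\in I}$ be any Loewner chain of
universal covering maps, with $\Omega_t=f_t(\D)$ and
$\Omega_\beta=\bigcup_t\Omega_t$. Then the function $F$ of
Theorem~\ref{thm:main} is a universal covering map onto $\Omega_\beta$.
Moreover, $g_t$ is univalent if and only if every component of
$\Chat\setminus\Omega_t$ meets $\Chat\setminus\Omega_\beta$.
\end{itemize}
\end{corollary}

For normalized chains on $[0,\infty)$, the first assertion of (ii) is
due to Fiacchi \cite[Proposition~4.6]{Fi}.

A domain is \emph{maximal in the sense of kernel} if it is not
continuously connected to any strictly larger domain. By
\cite[Corollary~1.8]{Y}, this is so when its complement is totally
disconnected. The exact condition is the following.

\begin{corollary}\label{cor:maximal}
A domain $\Omega\subsetneq\Chat$ is maximal in the sense of kernel if
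and only if the one-point components of $\Chat\setminus\Omega$ are dense
in $\partial\Omega$.
\end{corollary}

In Chapter~\ref{ch:canonical} we construct canonical chains for systems
of plane domains. Montel's theorem takes the place of Koebe's growth
theorem, and simple connectivity of the range takes the place of the
one-quarter theorem. Theorems~\ref{thm:main}, \ref{thm:criterion} and
\ref{thm:jumps} are proved in Chapter~\ref{ch:decomposition}, and
Theorem~\ref{thm:surfaces} in Chapter~\ref{ch:surfaces}.
Chapter~\ref{ch:domains} treats domains and their covering maps.

\chapter{Grand Orbits and Canonical Chains}\label{ch:canonical}

\section{Preliminaries on Direct Systems}

A chain given only for $t\ge t_0$ extends uniquely to $I$ by
$h_s=h_{t_0}\circ\omega_{s,t_0}$, and a canonical chain stays canonical.
We may therefore discard an initial part of $I$ whenever convenient.
Any two points can be carried forward to a common $X_t$, so the
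implication in the definition of a canonical chain need only be checked
for $s=t$.

A chain $\{h_t\}$ is constant on each grand orbit, and the level sets of
$h_t$ have no accumulation point in $X_t$. Hence
\begin{equation}\label{eq:necessary}
 \text{if a chain exists, then every grand orbit is discrete.}
\end{equation}
A discrete grand orbit meets $X_t$ in a countable set, so in this case
there are infinitely many grand orbits.

\begin{lemma}\label{lem:universal}
Let $\{g_t\}$ be a canonical chain with range $G$.
\begin{itemize}
\item[{\rm(i)}] For each chain $h_t:X_t\to Y$ there is a unique
analytic map $H:G\to Y$ with $h_t=H\circ g_t$ for all $t$. If $\{h_t\}$
is canonical with range $Y$, then $H$ is a conformal bijection.
\item[{\rm(ii)}] If every $X_t$ is simply connected, then so is $G$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The rule $H(g_t(z))=h_t(z)$ defines a map on all of $G$, because
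$\{g_t\}$ is canonical. Each $g_t$ is open, so
$H^{-1}(V)=\bigcup_t g_t(h_t^{-1}(V))$ is open for every open set $V$.
Thus $H$ is continuous. In suitable coordinates at $z$ and $g_t(z)$, the
map $g_t$ is $\zeta\mapsto\zeta^m$. Hence $H$ is analytic in a punctured
neighborhood of $g_t(z)$, and the singularity is removable. If $\{h_t\}$
is canonical, $H$ is bijective by definition.

(ii) Let $\Pi:\tilde G\to G$ be a universal covering map. Fix
$x\in X_{t_0}$ and a point $y\in\tilde G$ above $g_{t_0}(x)$. For
$t\ge t_0$, let $h_t:X_t\to\tilde G$ be the lift of $g_t$ which sends
$\omega_{t_0,t}(x)$ to $y$. By uniqueness of lifts, $\{h_t\}$ is a
chain. By (i), $h_t=H\circ g_t$, and therefore $\Pi\circ H=\id_G$. So
$\Pi$ maps the trivial group $\pi_1(\tilde G)$ onto $\pi_1(G)$.
\end{proof}

\section{Construction of Canonical Chains in the Plane}

\begin{proposition}\label{prop:plane}
Suppose that every $X_t$ is a domain in $\C$, and that $p,q\in X_{t_0}$
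lie in distinct discrete grand orbits. For $\tau\ge\max\{t,t_0\}$ put
\[
 p_\tau=\omega_{t_0,\tau}(p),\qquad q_\tau=\omega_{t_0,\tau}(q),\qquad
 h_{t,\tau}=\frac{\omega_{t,\tau}-p_\tau}{q_\tau-p_\tau}.
\]
Then every sequence $\tau_n\nearrow\beta$ in $I$ has a subsequence along
which $h_{t,\tau_n}$ converges locally uniformly on $X_t$ for every $t$.
The limits form a canonical chain whose range is a domain in $\C$.
\end{proposition}

\begin{proof}
Note that $p_\tau\ne q_\tau$, since $p\not\sim q$. We may assume
$t_0=\min I$.

\step1 We show that $\{h_{t,\tau}\}_{\tau\ge t}$ is locally bounded on
$X_t$.

Let $S$ be the set of points of $X_t$ equivalent to $p$ or to $q$. It
has no accumulation point in $X_t$, so $X_t\setminus S$ is a domain. On
this domain every $h_{t,\tau}$ omits $0$ and $1$. If the family were not
locally bounded there, Montel's theorem would give a sequence $h_n$ of
its members tending to $\infty$ locally uniformly on $X_t\setminus S$.

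Choose a disc $U$ centered at $p_t$ with $\overline U\subset X_t$ and
$\overline U\cap S=\{p_t\}$. For large $n$ we have $|h_n|>1$ on
$\partial U$. Since $h_n(p_t)=0$, Rouch\'e's theorem yields a point of
$U$ at which $h_n=1$. This point is equivalent to $q$, contrary to the
choice of $U$.

Thus the family is locally bounded on $X_t\setminus S$. By the maximum
principle, applied to small discs about the points of $S$, it is locally
bounded on $X_t$.

\step2 Take $t_k\nearrow\beta$. By a diagonal argument we may pass to a
subsequence of $\{\tau_n\}$ along which $h_{t_k,\tau_n}$ converges
locally uniformly for every $k$. Since
$h_{s,\tau}=h_{t,\tau}\circ\omega_{s,t}$, the locally uniform limit
$g_t=\lim_n h_{t,\tau_n}$ then exists for every $t$, and
$g_s=g_t\circ\omega_{s,t}$. We have $g_t(p_t)=0$ and $g_t(q_t)=1$. Hence
$\{g_t\}$ is a chain, with values in the domain $G=\bigcup_t g_t(X_t)$.

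\step3 Suppose that $g_t(z)=g_t(w)$. Choose a disc $U\subset X_t$
centered at $z$ in which $g_t$ takes the value $g_t(z)$ only at $z$. The
functions $h_{t,\tau_n}-h_{t,\tau_n}(w)$ converge to $g_t-g_t(z)$. By
Hurwitz's theorem, one of them has a zero $z'\in U$. Then
$\omega_{t,\tau_n}(z')=\omega_{t,\tau_n}(w)$, so $z'\sim w$ and
$g_t(z')=g_t(w)=g_t(z)$. The choice of $U$ forces $z'=z$. Therefore
$z\sim w$, and the chain is canonical.
\end{proof}

\chapter{Decomposition of Loewner Chains}\label{ch:decomposition}

\section{Convergence of the Rescaled Transition Maps}

\begin{proposition}\label{prop:limit}
Suppose that a transition family has two discrete grand orbits. Then
$g_t=\lim_{\tau\nearrow\beta}a(\tau)\omega_{t,\tau}$ exists locally
uniformly on $\D$ for every $t$. The family $\{g_t\}$ is the unique
canonical chain with range $\D(0,a(\beta))$ such that $g_t(0)=0$ and
$g_t'(0)=a(t)$.
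\end{proposition}

\begin{proof}
\step1 By Proposition~\ref{prop:plane} and \eqref{eq:necessary}, all
grand orbits are discrete. We may thus apply
Proposition~\ref{prop:plane} again, with $p=0$ and any $q\not\sim0$.
Given $\tau_n\nearrow\beta$, we obtain a subsequence along which
$\omega_{t,\tau_n}/q_{\tau_n}\to h_t$, where $\{h_t\}$ is a canonical
chain.

Let $m$ be the order of the zero of $h_t$ at $0$, and let $U$ be a small
disc about $0$ whose closure contains no other zero of $h_t$. By
Hurwitz's theorem, $\omega_{t,\tau_n}$ has $m$ zeros in $U$, counted with
multiplicity, when $n$ is large. Each of them is equivalent to $0$, so it
is a zero of $h_t$ and hence equals $0$. Since
$\omega_{t,\tau_n}'(0)>0$, we get $m=1$. Consequently
\[
 \frac{a(t)}{a(\tau_n)\,q_{\tau_n}}\longrightarrow h_t'(0)\ne0 ,
\]
and $a(\tau_n)q_{\tau_n}$ has a finite nonzero limit $c$. It follows
that $a(\tau_n)\omega_{t,\tau_n}\to g_t:=c\,h_t$ for all $t$. The chain
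$\{g_t\}$ is canonical, with $g_t(0)=0$ and $g_t'(0)=a(t)$.

\step2 We show that its range $G\subset\C$ is $\D(0,a(\beta))$. By
Lemma~\ref{lem:universal}(ii), $G$ is simply connected. Suppose that
$G\ne\C$, and let $\phi:\D(0,R)\to G$ be the conformal map with
$\phi(0)=0$ and $\phi'(0)=1$, where $R<\infty$. The Schwarz lemma for
$\phi^{-1}\circ g_t$ gives $a(t)\le R$ for all $t$, so $a(\beta)\le R$.
In particular, $G=\C$ if $a(\beta)=\infty$.

If $a(\beta)<\infty$, then $|g_t|\le a(\beta)$, so
$G\subset\D(0,a(\beta))$. As $R\ge a(\beta)$, the Schwarz lemma for
$\phi$ shows that $R=a(\beta)$ and $\phi=\id$.

\step3 By Lemma~\ref{lem:universal}(i), two canonical chains with the
stated range and normalization differ by a conformal automorphism $H$ of
$\D(0,a(\beta))$ with $H(0)=0$ and $H'(0)=1$. Such an $H$ is the
identity. This proves uniqueness. In particular, the limit in Step~1
does not depend on the sequence or the subsequence, and so the limit as
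$\tau\nearrow\beta$ exists.
\end{proof}

\section{The Decomposition Theorem and the Two-Orbit Criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:necessary}, Proposition~\ref{prop:limit} applies. It gives
the existence of $g_t$ and assertion (ii).
Lemma~\ref{lem:universal}(i) gives (iii). In particular,
$f_t=F\circ g_t$ for an analytic function $F$ on $\D(0,a(\beta))$, and
$F(0)=0$, $F'(0)=1$ because $f_t'(0)=g_t'(0)$.

It remains to prove the formula for $F$. Let $w_0\in\D(0,a(\beta))$ and
write $w_0=g_t(z_0)$. Choose a disc $U$ about $z_0$ with
$\overline U\subset\D$, and $\varepsilon>0$, such that
$|g_t-w_0|\ge2\varepsilon$ on $\partial U$. Put
\[
 \varepsilon_\tau=\max_{\overline U}|a(\tau)\omega_{t,\tau}-g_t| ,
\]
so that $\varepsilon_\tau\to0$. Suppose that
$\varepsilon_\tau<\varepsilon$ and $|w-w_0|<\varepsilon$. By Rouch\'e's
theorem, $w\in g_t(U)$, and also $w=a(\tau)\omega_{t,\tau}(z)$ for some
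$z\in U$. Then
\[
 f_\tau\bigl(w/a(\tau)\bigr)=f_t(z)=F(g_t(z)),\qquad
 |g_t(z)-w|\le\varepsilon_\tau .
\]
Since $F$ is uniformly continuous on $g_t(\overline U)$, we conclude that
$f_\tau(w/a(\tau))\to F(w)$ uniformly on $\D(w_0,\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) follow from
\eqref{eq:necessary} and the remark after it.
Proposition~\ref{prop:limit} gives (c)$\Rightarrow$(d). Since
$|a(\tau)\omega_{t,\tau}|\le a(\tau_1)$ for $\tau\le\tau_1$, (d) implies
(e).

Assume (e). The diagonal argument of Proposition~\ref{prop:plane},
Step~2, produces locally uniform limits
$g_t=\lim_n a(\tau_n)\omega_{t,\tau_n}$ with
$g_s=g_t\circ\omega_{s,t}$. They satisfy $g_t(0)=0$ and
$g_t'(0)=a(t)>0$, which proves (a).
\end{proof}

One discrete grand orbit is not enough.

\begin{example}\label{ex:one}
Let $I=\{0,1,2,\dots\}$ and $x_0=1/2$. Define recursively
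\[
 \omega_{n,n+1}(z)=z\exp\Bigl(-\frac1{x_n}\,\frac{1-z}{1+z}\Bigr),
 \qquad x_{n+1}=\omega_{n,n+1}(x_n)\in(0,1).
\]
These maps generate a transition family with $a(n+1)=e^{1/x_n}a(n)$.
They vanish only at the origin, so the grand orbit of $0$ is discrete.
On the other hand,
\[
 a(n+1)\,x_{n+1}=a(n)\,x_n\,e^{2/(1+x_n)}\ge e\,a(n)\,x_n .
\]
Thus $a(n)\omega_{0,n}(1/2)\to\infty$. By Theorem~\ref{thm:criterion},
there is no Loewner chain, and no other grand orbit is discrete.
\end{example}

\section{The Extremal Transition Family and the Size of Jumps}

If $\omega\in\mathfrak B$ and $\omega'(0)=\lambda$, the Schwarz--Pick
lemma for $\omega(z)/z$ gives
\begin{equation}\label{eq:growth}
 |\omega(z)|\le b_\lambda(|z|),\qquad z\in\D .
\end{equation}
The function $b_\lambda$ belongs to $\mathfrak B$ and is increasing on
$[0,1)$. It satisfies $b_1=\id$ and
\begin{equation}\label{eq:lower}
 b_\lambda(x)\ge\max\{\lambda x,\,x^2\},\qquad 0\le x<1 .
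\end{equation}

\begin{lemma}\label{lem:extremal}
The functions $B_{s,t}$ in \eqref{eq:B} extend analytically to a
transition family with $B_{s,t}'(0)=a(s)/a(t)$. Every transition family
with the same derivatives at $0$ satisfies
$|\omega_{s,t}(z)|\le B_{s,t}(|z|)$.
\end{lemma}

\begin{proof}
By \eqref{eq:growth} we have $b_\mu\circ b_\lambda\le b_{\lambda\mu}$ on
$[0,1)$. Hence $B_P(r)$ does not increase when $P$ is refined, and the
net $\{B_P\}$, directed by refinement, converges pointwise on $[0,1)$ to
$B_{s,t}$. The net is uniformly bounded on $\D$. By Montel's theorem and
the identity theorem, it converges locally uniformly on $\D$. The limit
lies in $\mathfrak B$ and has derivative $a(s)/a(t)$ at $0$.

The partitions containing a given intermediate point are cofinal, which
gives \eqref{eq:cocycle}. Finally, repeated use of \eqref{eq:growth}
gives $|\omega_{s,t}(z)|\le B_P(|z|)$ for every $P$.
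\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jumps}]
By Lemma~\ref{lem:extremal}, condition \eqref{eq:cond} implies
Theorem~\ref{thm:criterion}(e) for every transition family in question.
Conversely, \eqref{eq:cond} follows from Theorem~\ref{thm:criterion}(e)
for the family $\{B_{s,t}\}$. This proves (i). We turn to (ii).

\step1 Choose constants $1<\theta<1+\kappa$ and
$\kappa<\gamma<\delta<1$ such that $a(\sigma+)\le a(\sigma-)^\theta$ for
all $\sigma$ near $\beta$. Put $M=2^{1/(1-\delta)}$, so that
$2x\le x^\delta$ for $0<x\le1/M$.

Fix $t\in I$ and $r\in(0,1)$, and take $t_0>t$ close to $\beta$. Given
$t_n$, write $a_n=a(t_n)$ and let $\sigma=\inf\{\tau:a(\tau)\ge Ma_n\}$.
Then $\sigma\ge t_n$ and $a(\sigma-)\le Ma_n$. Choose $t_{n+1}>\sigma$
with $a(t_{n+1})\le2a(\sigma+)\le2(Ma_n)^\theta$. If $t_0$ is close
enough to $\beta$, we have $a_0>1$ and
\[
 Ma_n\le a_{n+1}\le a_n^{1+\kappa}\qquad(n\ge0).
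\]
In particular $t_n\nearrow\beta$.

Put $\lambda_n=a_n/a_{n+1}\le1/M$, $x_0=r$ and
$x_{n+1}=b_{\lambda_n}(x_n)$. Then $B_{t,t_n}(r)\le x_n$. By
\eqref{eq:lower}, $a(\tau)B_{t,\tau}(r)$ is nondecreasing in $\tau$. It
is therefore enough to prove that $a_nx_n$ is bounded.

\step2 We show that $x_n\le a_n^{-\gamma}$ for all large $n$. Since
$x_{n+1}/x_n\le(r+1/M)/(1+r/M)<1$, we have $x_n\to0$. Hence, for large
$n$,
\[
 x_{n+1}\le x_n(x_n+\lambda_n)\le x_n\max\{x_n,\lambda_n\}^\delta .
\]
Put $u_n=-\log x_n$, $L_n=\log a_n$ and $\ell_n=L_{n+1}-L_n$. Then
\[
 u_{n+1}\ge u_n+\delta\min\{u_n,\ell_n\},\qquad
 0<\ell_n\le\kappa L_n<\gamma L_n .
\]
If $u_n\ge\gamma L_n$ for one large $n$, then
$u_{n+1}\ge u_n+\delta\ell_n\ge\gamma L_{n+1}$, and the claim follows by
induction.

Suppose instead that $u_n<\gamma L_n$ for all large $n$. Then
$\min\{u_n,\ell_n\}\ge u_n\ell_n/(\gamma L_n)$. Put
$\eta=\log_2(1+\delta/\gamma)>1$. By convexity,
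$(1+y)^\eta\le1+(\delta/\gamma)y$ for $0\le y\le1$. Therefore
\[
 \frac{u_{n+1}}{u_n}\ge1+\frac\delta\gamma\,\frac{\ell_n}{L_n}
 \ge\Bigl(\frac{L_{n+1}}{L_n}\Bigr)^{\eta}.
\]
So $u_n\ge cL_n^\eta$ for some $c>0$ and all large $n$. As
$L_n\to\infty$, this contradicts $u_n<\gamma L_n$.

\step3 Since $1/\lambda_n\le a_n^\kappa$, for large $n$ we obtain
\[
 a_{n+1}x_{n+1}\le a_nx_n\Bigl(1+\frac{x_n}{\lambda_n}\Bigr)
 \le a_nx_n\bigl(1+a_n^{\kappa-\gamma}\bigr).
\]
The series $\sum a_n^{\kappa-\gamma}$ converges because $a_n\ge M^n$.
Thus $a_nx_n$ is bounded, and \eqref{eq:cond} holds.

\step4 For the sharpness, let $I=[0,\infty)$ and
$a(t)=\exp(2^{\lfloor t\rfloor})$. The upper limit in (ii) equals $2$.
For a partition $P$ of $[0,n]$, at most $n$ of the factors of $B_P$
differ from the identity. By \eqref{eq:lower},
$B_{0,n}(r)\ge r^{2^n}$. Hence
$a(n)B_{0,n}(1/2)\ge(e/2)^{2^n}\to\infty$.
\end{proof}

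\chapter{Direct Systems of Riemann Surfaces}\label{ch:surfaces}

We now pass from plane domains to arbitrary surfaces by lifting the
system to the universal coverings.

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
The implication (b)$\Rightarrow$(a) is trivial, and
(a)$\Rightarrow$(c)$\Rightarrow$(d) follow from \eqref{eq:necessary} and
the remark after it. The last two assertions are
Lemma~\ref{lem:universal}. It remains to construct a canonical chain from
the discrete grand orbits.

\step1 Suppose that some $X_{t_0}$ is a sphere and that three grand
orbits are discrete. For $\tau\ge t_0$ the map $\omega_{t_0,\tau}$ is
onto, and $X_\tau$ is a sphere by the Riemann--Hurwitz formula. The three
orbits together meet $X_{t_0}$ in a finite number $N$ of points.

Choose one point of each orbit in $X_\tau$. If $\omega_{t_0,\tau}$ has
degree $d$, these three points have at least $3d-(2d-2)=d+2$ preimages.
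Hence $d\le N-2$. Degrees multiply under composition, so there is $t_1$
such that $\omega_{t_1,\tau}$ has degree one for all $\tau\ge t_1$. The
maps $\omega_{t_1,\tau}^{-1}$ form a canonical chain.

\step2 From now on no $X_t$ is a sphere, and $O_0,O_1$ are distinct
discrete grand orbits. We may assume that $I$ has a least element $t_0$.
Fix $x\in X_{t_0}$. Choose universal covering maps
$\Pi_t:\tilde X_t\to X_t$, with $\tilde X_t$ a copy of $\D$ or $\C$, such
that $\Pi_t(0)=\omega_{t_0,t}(x)$. Let $\Gamma_t$ be the group of
covering transformations of $\Pi_t$.

The lifts $\tilde\omega_{s,t}:\tilde X_s\to\tilde X_t$ fixing $0$ form a
direct system. Equivalent points of this system project to equivalent
points. Hence the grand orbits lying above $O_0$ and $O_1$ are discrete.
By Proposition~\ref{prop:plane} and Lemma~\ref{lem:universal}(ii), the
lifted system has a canonical chain $\{\tilde g_t\}$ whose range $G$ is a
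simply connected plane domain. We may assume that $G$ is $\D$ or $\C$.

\step3 We transfer the covering transformations to $G$. Let
$\varphi\in\Gamma_s$ and $t\ge s$. The maps
$\tilde\omega_{s,t}\circ\varphi$ and $\tilde\omega_{s,t}$ are lifts of
the same map. So there is a unique $\varphi_t\in\Gamma_t$ with
$\varphi_t\circ\tilde\omega_{s,t}=\tilde\omega_{s,t}\circ\varphi$.
Uniqueness gives
\[
 \varphi_\tau\circ\tilde\omega_{t,\tau}
 =\tilde\omega_{t,\tau}\circ\varphi_t\qquad(s\le t\le\tau).
\]
It follows that $\{\tilde g_t\circ\varphi_t\}_{t\ge s}$ is again a
canonical chain with range $G$. By Lemma~\ref{lem:universal}(i), there
is $\hat\varphi\in\Aut(G)$ with
\[
 \hat\varphi\circ\tilde g_t=\tilde g_t\circ\varphi_t\qquad(t\ge s).
\]
By the identity theorem, any one of these equations determines
$\hat\varphi$. Hence $\varphi\mapsto\hat\varphi$ is a homomorphism on
$\Gamma_s$, and $\widehat{\varphi_t}=\hat\varphi$. The images of the
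groups $\Gamma_s$ therefore increase with $s$, and their union $\Gamma$
is a subgroup of $\Aut(G)$.

We claim that, for $z,w\in\tilde X_t$,
\begin{equation}\label{eq:orbits}
 \Pi_t(z)\sim\Pi_t(w)\iff \tilde g_t(w)\in\Gamma\,\tilde g_t(z).
\end{equation}
The left side holds exactly when
$\tilde\omega_{t,\tau}(w)=\varphi(\tilde\omega_{t,\tau}(z))$ for some
$\tau\ge t$ and $\varphi\in\Gamma_\tau$. This equation gives
$\tilde g_t(w)=\hat\varphi(\tilde g_t(z))$. Conversely, suppose that
$\tilde g_t(w)=\hat\varphi(\tilde g_t(z))$, where we may take
$\varphi\in\Gamma_\tau$ with $\tau\ge t$. Since $\{\tilde g_t\}$ is
canonical, $\tilde\omega_{t,\tau}(w)$ and
$\varphi(\tilde\omega_{t,\tau}(z))$ are equivalent in the lifted system.
Projecting, we get the left side of \eqref{eq:orbits}.

\step4 We show that $\Gamma$ acts properly discontinuously. By
\eqref{eq:orbits}, the orbits $O_0$ and $O_1$ correspond to two distinct
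$\Gamma$-orbits in $G$. Their union $S$ satisfies
$\tilde g_t^{-1}(S)=\Pi_t^{-1}(O_0\cup O_1)$ for every $t$. The maps
$\tilde g_t$ are open and their images cover $G$. Hence $S$ has no
accumulation point in $G$.

If $G=\D$, the elements of $\Gamma$ are hyperbolic isometries. If $G=\C$,
they are Euclidean isometries. Indeed, a map $w\mapsto\lambda w+b$ with
$|\lambda|\ne1$ moves some point of $S$, and the images of that point
under its positive or negative powers accumulate at its fixed point.

Fix two distinct points of $S$ and a compact set $K\subset G$. The
elements $\psi\in\Gamma$ with $\psi(K)\cap K\ne\emptyset$ send these two
points into a fixed compact set, which contains finitely many points of
$S$. An orientation-preserving isometry is determined by its values at
two points. So there are only finitely many such $\psi$.

Consequently $G/\Gamma$ is a Riemann surface and the projection
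$\varpi:G\to G/\Gamma$ is analytic \cite[Theorem~6.2.1]{B}. The map
$\varpi\circ\tilde g_t$ is $\Gamma_t$-invariant, so it descends to
$g_t:X_t\to G/\Gamma$. By \eqref{eq:orbits}, $\{g_t\}$ is a canonical
chain.
\end{proof}

\begin{example}
Let $X_n=\Chat$ and $\omega_{n,n+1}(z)=z^2$. The grand orbits of $0$ and
$\infty$ are discrete, while that of $1$ is dense in the unit circle.
Thus two discrete grand orbits do not suffice for spheres.
Example~\ref{ex:one} shows that one does not suffice for discs.
\end{example}

\chapter{Continuous Connection and Universal Coverings}\label{ch:domains}

\section{Preliminaries on Continua}

We use the following standard facts about compact subsets of $\Chat$;
see \cite[Chapters I and V]{N}.
\begin{itemize}
\item[(T1)] The intersection of a family of continua which is totally
ordered by inclusion is a continuum.
\item[(T2)] Let $A$ be a closed subset of a compact set $K$. A component
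of $K$ that misses $A$ lies in a relatively open and closed subset of $K$
that misses $A$. In particular, the union of the components of $K$ that
meet $A$ is closed.
\item[(T3)] If a continuum $C$ meets an open set $U$, then every
component of $C\setminus U$ meets $\partial U$.
\end{itemize}

Fix domains $D_0\subset D_1\subsetneq\Chat$ satisfying \eqref{eq:meet},
and put $E_j=\Chat\setminus D_j$. Call a compact set $K$ \emph{anchored}
if $E_1\subset K\subset E_0$ and every component of $K$ meets $E_1$. Call
a domain \emph{admissible} if its complement is anchored. Both $D_0$ and
$D_1$ are admissible.

For an anchored set $K$, let $D(K)$ be the component of
$\Chat\setminus K$ containing $D_0$. The closure of any other component
of $\Chat\setminus K$ is a continuum which misses $D(K)$ and meets $K$.
So every component of $\Chat\setminus D(K)$ contains a component of $K$,
and $D(K)$ is admissible.

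\begin{lemma}\label{lem:admissible}
Let $\mathcal A$ be a nonempty family of admissible domains, totally
ordered by inclusion.
\begin{itemize}
\item[{\rm(i)}] The union of $\mathcal A$ is admissible.
\item[{\rm(ii)}] The component containing $D_0$ of the interior of the
intersection of $\mathcal A$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x$ lie outside the union. For $D\in\mathcal A$, let $C_D$ be the
component of $\Chat\setminus D$ containing $x$. These continua are
totally ordered by inclusion, and each meets $E_1$. By (T1) and
compactness, their intersection is a continuum which contains $x$, meets
$E_1$, and misses the union.

(ii) Let $K$ be the closure of
$\bigcup_{D\in\mathcal A}(\Chat\setminus D)$. The union of the components
of $K$ that meet $E_1$ contains each $\Chat\setminus D$, and it is closed
by (T2). So it equals $K$. Thus $K$ is anchored, and the domain in
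question is $D(K)$.
\end{proof}

\begin{lemma}\label{lem:nogap}
If $D\subsetneq D'$ are admissible, there is an admissible domain $D''$
with $D\subsetneq D''\subsetneq D'$.
\end{lemma}

\begin{proof}
Since $D'$ is connected, there is a point $p\in D'\cap\partial D$. Take a
disc $U$ about $p$ with $\overline U\subset D'$. Let $K$ be the union of
those components of $\Chat\setminus(D\cup U)$ which meet $E_1$. By (T2),
$K$ is compact, and hence anchored. It contains $\Chat\setminus D'$,
because $D'$ is admissible. Therefore $D''=D(K)$ satisfies
\[
 D\subsetneq D\cup U\subset D''\subset D' .
\]
The component $C$ of $\Chat\setminus D$ containing $p$ contains a point
$q\in E_1$. The component of $C\setminus U$ containing $q$ lies in $K$,
and by (T3) it meets $\partial U$. Since $\partial U\subset D'$, we have
$D''\ne D'$.
\end{proof}

\section{Continuous Connection between Arbitrary Domains}

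\begin{proof}[Proof of Theorem~\ref{thm:connect}]
By \cite[Theorem~1.7]{Y}, in a nondecreasing continuous family of domains
every component of the complement of one member meets the complements of
all members. This gives the necessity. For the sufficiency, assume
\eqref{eq:meet} and $D_0\ne D_1$.

\step1 By Zorn's lemma, there is a maximal totally ordered family
$\mathcal C$ of admissible domains. It contains $D_0$ and $D_1$. For
nonempty $\mathcal A\subset\mathcal C$, each of the two domains in
Lemma~\ref{lem:admissible} is comparable with every member of
$\mathcal C$. By maximality they belong to $\mathcal C$, and they are the
supremum and the infimum of $\mathcal A$. By Lemma~\ref{lem:nogap} and
maximality, there is a member of $\mathcal C$ strictly between any two
distinct members.

Let $\{U_k\}_{k\ge1}$ be a base for the topology of $\Chat$, and put
$m(D)=\sum_{U_k\subset D}2^{-k}$. This function is strictly increasing on
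$\mathcal C$. For each rational open interval meeting $m(\mathcal C)$,
select a member of $\mathcal C$ whose value lies in it. The selected
members form a countable set with an element strictly between any two
distinct members of $\mathcal C$.

By Cantor's characterization of the real interval, there is an order
isomorphism $t\mapsto\Omega_t$ of $[0,1]$ onto $\mathcal C$. It preserves
suprema and infima. Hence $\Omega_t=\bigcup_{s<t}\Omega_s$ for $t>0$, and
for $t<1$ the domain $\Omega_t$ is a component of the interior of
$\bigcap_{s>t}\Omega_s$.

\step2 We check continuity at $t_0$. By the first of these two properties
and monotonicity, each compact subset of $\Omega_{t_0}$ lies in
$\Omega_t$ for $t$ near $t_0$.

Let $c\in\partial\Omega_{t_0}$ and let $U$ be a disc about $c$. Then $U$
meets $\Omega_t$ for $t$ near $t_0$. For $t\le t_0$ we have
$U\not\subset\Omega_t$, since $c\notin\Omega_t$. If $t_0<1$ and
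$U\subset\Omega_t$ for all $t>t_0$, the second property would give
$U\subset\Omega_{t_0}$, which is false. So $U\not\subset\Omega_t$ for all
$t$ near $t_0$. Being connected, $U$ meets $\partial\Omega_t$ for these
$t$.
\end{proof}

\section{Chains of Universal Coverings}

We quote three results. First, a nondecreasing continuous family of
hyperbolic domains in $\C$ containing $0$ has normalized universal
covering maps which form a continuous Loewner chain
\cite[Theorem~1.5]{Y}; this rests on Hejhal's kernel theorem \cite{H}.
Second, the transition maps of a continuous Loewner chain on an interval
are univalent (\cite{P}; see \cite[\S2.3]{Y}). Third, if $C$ is a
component of the complement of a domain $\Omega$, and $A$ is a nonempty
closed subset of that complement disjoint from $C$, then some Jordan
curve in $\Omega$ separates $C$ from $A$ \cite[Lemma~1.9]{Y}.

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
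(i) By Theorem~\ref{thm:connect} and the first quoted result,
\eqref{eq:meet} yields the required chain. By the second, such a chain
makes $\omega$ univalent.

Suppose that \eqref{eq:meet} fails for a component $C$. By the third
result, a Jordan curve in $D_0$ separates $C$ from $\Chat\setminus D_1$,
which contains $\infty$. The interior of this curve contains $C$ and lies
in $D_1$. The curve is therefore null-homotopic in $D_1$ but not in
$D_0$. A lift of it under $f_0$ has distinct endpoints. The image of this
lift under $\omega$ is a lift under $f_1$, and so it is closed. Thus
$\omega$ is not univalent.

(ii) Let $\Pi:Y\to\Omega_\beta$ be a universal covering map, and fix
$y\in\Pi^{-1}(0)$. The lifts $h_t:\D\to Y$ of $f_t$ with $h_t(0)=y$ form
a chain. Every path in $\Omega_\beta$ starting at $0$ lies in some
$\Omega_t$ and lifts under $f_t$. Hence $\bigcup_t h_t(\D)=Y$.

If $h_t(z)=h_t(w)$, then $f_t$ maps the segment $[z,w]$ to a loop which
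is null-homotopic in $\Omega_\beta$. By compactness it is null-homotopic
in some $\Omega_\tau$ with $\tau\ge t$, so
$\omega_{t,\tau}(z)=\omega_{t,\tau}(w)$. Thus $\{h_t\}$ is canonical. By
Lemma~\ref{lem:universal}(i), $h_t=H\circ g_t$ for a conformal bijection
$H$, and $F=\Pi\circ H$ is a universal covering map.

By Theorem~\ref{thm:main}(ii) and part (i), $g_t$ is univalent if and
only if every component of $\Chat\setminus\Omega_t$ meets
$\Chat\setminus\Omega_\tau$ for all $\tau\ge t$. By compactness, this
means that it meets $\Chat\setminus\Omega_\beta$.
\end{proof}

\section{Maximal Domains}

\begin{proof}[Proof of Corollary~\ref{cor:maximal}]
Put $E=\Chat\setminus\Omega$. The boundary of each component of $E$ is
nonempty and lies in $\partial\Omega$. In particular, the one-point
components lie in $\partial\Omega$.

Suppose that they are dense there, and that $\Omega$ is continuously
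connected to $\Omega'$. By \cite[Theorem~1.7]{Y}, the closed set
$\Chat\setminus\Omega'$ contains all of them, so it contains
$\partial\Omega$. Since $\Omega'$ is connected, $\Omega'=\Omega$.

Conversely, suppose that $\Omega$ is maximal. Then every open disc $U$
meeting $\partial\Omega$ contains a component of $E$. Otherwise the pair
$\Omega\subsetneq\Omega\cup U$ would satisfy \eqref{eq:meet}, and
Theorem~\ref{thm:connect} would contradict maximality.

Let $U_0$ be a disc meeting $\partial\Omega$. Given $U_n$, choose a
component $C_n\subset U_n$ of $E$. By (T2), there is a relatively open
and closed set $K_n\subset E$ with $C_n\subset K_n\subset U_n$. Let
$U_{n+1}$ be a disc about a point of $\partial C_n$, of chordal diameter
less than $2^{-n}$, with $U_{n+1}\cap E\subset K_n$.

The compact sets $K_n$ decrease to a single point $x\in U_0$. The
component of $E$ containing $x$ lies in every $K_n$, so it is $\{x\}$.
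This proves the density.
\end{proof}

\backmatter

\end{document}
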